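\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Real{{\mathbb{R}}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\large\bf A Short Proof of Global Well-Posedness for the\\ Two-dimensional Zakharov-Kuznetsov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Zakharov-Kuznetsov equation in the plane,
$$u_t+\partial_x\Delta u+\partial_xu^2=0,$$
we give an elementary proof of global well-posedness in $H^s(\Real^2)$ and in $B^s_{2,1}(\Real^2)$ for every $s\geq0$. This contains Shan's theorems for $H^s$, $s>\frac{11}{13}$, and for $B^{1/2}_{2,1}$, as well as Kinoshita's theorem for $L^2$. The nonlinear estimate rests on the Cauchy-Schwarz inequality and the computation of one second derivative. It requires no Strichartz estimate, no I-method and no Loomis-Whitney inequality.
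\end{abstract}

\section{Introduction and Main Results}

We study real-valued solutions $u=u(x,y,t)$, $(x,y)\in\Real^2$, $t\geq0$, of the Zakharov-Kuznetsov (ZK) equation
\begin{align}
u_t+\partial_x\Delta u+\partial_xu^2=0,\qquad u(x,y,0)=u_0(x,y).\label{ZK}
\end{align}
This model for ion-acoustic waves in a magnetized plasma goes back to \cite{ZK74}; a rigorous derivation is given in \cite{LLS13}. Smooth solutions conserve mass and energy,
$$M(u)=\int_{\Real^2}u^2\,dxdy,\qquad E(u)=\int_{\Real^2}\Big(\frac12|\nabla u|^2-\frac13u^3\Big)dxdy.$$
Only the mass will be used here.

Faminskii \cite{F95} solved \eqref{ZK} globally in $H^1$. The local theory was extended to $H^s$, $s>\frac34$, by Linares and Pastor \cite{LP09}, and to $s>\frac12$ by Gr\"unrock and Herr \cite{GH14} and Molinet and Pilod \cite{MP15}. Shan \cite{Shan18} combined the bilinear estimate of \cite{GH14,MP15} with the I-method and obtained global well-posedness for $s>\frac{11}{13}$, a range he later enlarged to $s>\frac57$ \cite{Shan20}. A separate argument in \cite{Shan18}, set in atomic spaces, gives local well-posedness in $B^{1/2}_{2,1}$.

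Kinoshita \cite{K21} then proved a bilinear estimate for $s>-\frac14$, which is optimal up to the endpoint, and deduced global well-posedness in $L^2$. Shan, Wang and Zhang \cite{SWZ20} continued the solutions globally for $s>-\frac1{13}$. A bilinear estimate at the $L^2$ level makes almost conservation laws unnecessary for $s\geq0$, but the proof in \cite{K21} is long. It applies the nonlinear Loomis-Whitney inequality \cite{BCW05,BHT10} where three characteristic surfaces are transversal, and needs delicate Whitney-type decompositions near the set where they are not.

Our aim is to prove such an estimate by a short direct argument, and thereby to obtain self-contained proofs of the following results.

\begin{thm}\label{T1}
For every $s\geq0$, and in particular for $s>\frac{11}{13}$, problem \eqref{ZK} is globally well-posed in $H^s(\Real^2)$.
\end{thm}
\emph{Remark} 1. Precisely, let $\frac12<b<\frac{11}{20}$ and $T>0$. Each $u_0\in H^s$ gives rise to a solution
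$$u\in C([0,T];H^s(\Real^2))\cap X^{s,b}_T .$$
It is unique in the larger class $X^{0,b}_T$, and the map $u_0\mapsto u$ is Lipschitz on bounded subsets of $H^s$.

\begin{thm}\label{T2}
For every $s\geq0$, and in particular for $s=\frac12$, problem \eqref{ZK} is globally well-posed in $B^s_{2,1}(\Real^2)$.
\end{thm}
\emph{Remark} 2. The meaning is that of Remark 1, with $H^s$ and $X^{s,b}$ replaced by $B^s_{2,1}$ and the space $X^{s,b}_1$ of Subsection 2.1. In both theorems our bound for the norm of $u(t)$ is exponential in $t$. We do not reprove the polynomial bound that \cite{Shan18} obtains as a by-product of the I-method.
\medskip

\noindent\emph{Remark} 3. The proof bounds a trilinear convolution by the volume of the intersection of three thickened surfaces (Lemma \ref{Ltriple}). This reduction is known. It is the double use of Cauchy-Schwarz by Koch and Steinerberger \cite{KS15}, essentially in the form given by Kinoshita and Schippa \cite[Section 4.1]{KS21}, and those papers apply it to transversal surfaces. The new observation is that transversality can be dropped. The reduction singles out one of the three functions. Changing this choice preserves the normals of the three surfaces but changes the signs of their curvatures. Away from some explicit linear subspaces of frequencies, one of the three choices makes each tangency nondegenerate, and that is enough. The plan of working at the $L^2$ level, the exponent $\frac14$ and the use of square tilings for ZK are already in \cite{K21}.
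\medskip

\noindent\textbf{Organization of the paper.} Section 2 recalls the linear estimates in Bourgain spaces, which are the only results we quote, and proves two elementary lemmas. Section 3 contains the trilinear estimate on which everything rests. We sum it to a bilinear estimate in Section 4, and prove both theorems in Section 5.

We finish with some notation. We write $A\lesssim B$ or $A=O(B)$ when $|A|\leq CB$, and $A\sim B$ when $A\lesssim B\lesssim A$. Also $\langle a\rangle=(1+|a|^2)^{1/2}$, and $\chi\in C_0^\infty((-2,2))$ is a fixed even cut-off equal to $1$ on $[-1,1]$. The Fourier variables are $\zeta=(\xi,\eta)$ and $\lambda=(\zeta,\tau)$, and
$$|\zeta|=\max(|\xi|,|\eta|),\qquad \phi(\zeta)=\xi^3+\eta^3,\qquad \mu=\tau-\phi(\zeta).$$
The letters $K,L,N$, with or without indices, take values in $\{1,2,4,\dots\}$. When $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$. The Lebesgue measure of a set $\Omega$ is $|\Omega|$.

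\section{Function spaces and elementary estimates}

\subsection{Bourgain spaces and linear estimates}

We use the symmetrization of Gr\"unrock and Herr \cite{GH14}. In the variables $4^{-1/3}(x\pm\sqrt3y)$, and for the unknown $4^{-1/3}u$, equation \eqref{ZK} becomes
\begin{align}
u_t=Su-D(u^2),\qquad S=-\partial_x^3-\partial_y^3,\quad D=\partial_x+\partial_y.\label{ZK1}
\end{align}
This linear change of variables preserves the Sobolev and Besov spaces, and identifies the Bourgain spaces of the two equations. We therefore work with \eqref{ZK1}.

Let $A_1=\{|\zeta|<2\}$ and $A_N=\{N\leq|\zeta|<2N\}$ for $N\geq2$. Let $P_N$ be the Fourier multiplier with symbol $1_{A_N}(\zeta)$. For $q\in\{1,2\}$ set
\begin{gather*}
\|u\|_{X^{s,b}}=\|\langle\zeta\rangle^s\langle\mu\rangle^b\widehat u\|_{L^2(\Real^3)},\qquad
\|u\|_{X^{s,b}_q}=\big\|N^s\|P_Nu\|_{X^{0,b}}\big\|_{\ell^q_N},\\
\|u_0\|_{B^s_{2,q}}=\big\|N^s\|P_Nu_0\|_{L^2}\big\|_{\ell^q_N}.
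\end{gather*}
Thus $X^{s,b}_2=X^{s,b}$ and $B^s_{2,2}=H^s$. The space $X^{s,b}_T$ consists of restrictions to $[0,T]$, normed by the infimum over all extensions.

\begin{lem}\label{Llinear}
Let $0\leq b'<\frac12<b\leq1-b'$ and $0<\delta\leq1$. Then $X^{s,b}_q$ embeds in the space of bounded continuous functions from $\Real$ to $B^s_{2,q}$, and multiplication by a function in $C_0^\infty(\Real_t)$ is bounded on $X^{s,b}_q$. Moreover
\begin{align*}
\|\chi(t)e^{tS}u_0\|_{X^{s,b}_q}&\lesssim\|u_0\|_{B^s_{2,q}},\\
\Big\|\chi(t/\delta)\int_0^te^{(t-t')S}f(t')\,dt'\Big\|_{X^{s,b}_q}&\lesssim\delta^{1-b-b'}\|f\|_{X^{s,-b'}_q}.
\end{align*}
\end{lem}
{\bf Proof.} In $X^{0,b}$ these standard facts hold for any dispersion relation; see \cite[Section 2, in particular Lemma 2.1]{GTV97}. Apply them to each dyadic piece and take the $\ell^q$ norm.\eop

\subsection{Convolutions and sublevel sets}

For nonnegative $f_1,f_2,f_3\in L^2(\Real^3)$ define the symmetric form
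$$\Lambda(f_1,f_2,f_3)=\iint f_1(\lambda_1)f_2(\lambda_2)f_3(-\lambda_1-\lambda_2)\,d\lambda_1d\lambda_2 .$$

\begin{lem}[cf. \cite{KS15,KS21}]\label{Ltriple}
For $n=1,2,3$ let $f_n\geq0$ satisfy $\|f_n\|_{L^2}\leq1$ and vanish outside $\Sigma_n=\{\zeta\in\Omega_n,\ \mu\in J_n\}$, where $\Omega_n\subset\Real^2$ is a Borel set and $J_n$ is a bounded interval. Choose an index $i$, called the pivot. Then
\begin{align}
\Lambda(f_1,f_2,f_3)^2\leq\sup\big|\{(\zeta,\tau):\ \zeta\in\Omega_i,\ \tau-g_n(\zeta)\in I_n\ \text{for } n=1,2,3\}\big|,\label{three}
\end{align}
where
$$g_i(\zeta)=\phi(\zeta),\qquad g_j(\zeta)=\phi(\zeta+z_k),\qquad g_k(\zeta)=\phi(\zeta+z_j),$$
and the supremum runs over $z_j\in\Omega_j$, $z_k\in\Omega_k$ and intervals $I_n$ with $|I_n|=|J_n|$. In particular,
\begin{align}
\Lambda(f_1,f_2,f_3)^2\leq\min(|J_i|,|J_j|)\,\sup\big|\{\zeta\in\Omega_i:\ \phi(\zeta+z)-\phi(\zeta)\in I\}\big|,\label{two}
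\end{align}
where now the supremum runs over $z\in\Omega_k$ and intervals $I$ of length $|J_i|+|J_j|$.
\end{lem}
{\bf Proof.} Apply Cauchy-Schwarz first to remove $f_i$, and then inside the convolution:
\begin{align*}
\Lambda^2&\leq\int_{\Sigma_i}(f_j*f_k)(-\lambda)^2\,d\lambda\\
&\leq\int_{\Sigma_i}\Big(\int f_j(\lambda_j)^2\,1_{\Sigma_k}(-\lambda-\lambda_j)\,d\lambda_j\Big)\Big(\int f_k(\lambda_k)^2\,1_{\Sigma_j}(-\lambda-\lambda_k)\,d\lambda_k\Big)d\lambda\\
&\leq\sup_{\lambda_j\in\Sigma_j,\ \lambda_k\in\Sigma_k}\big|\{\lambda\in\Sigma_i:\ -\lambda-\lambda_k\in\Sigma_j,\ -\lambda-\lambda_j\in\Sigma_k\}\big|.
\end{align*}
Write $\lambda_k=(z_k,\tau_k)$. Since $\phi$ is odd, $-\lambda-\lambda_k\in\Sigma_j$ implies $\tau-g_j(\zeta)\in-\tau_k-J_j$. The same holds with $j$ and $k$ exchanged, which proves \eqref{three}. For \eqref{two}, discard the condition with $n=k$ and integrate in $\tau$.\eop

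Inequality \eqref{two} is the classical Cauchy-Schwarz bound of the Fourier restriction norm method (see \cite{Tao01}). We use it together with the identity
\begin{align}
\phi(\zeta+z)-\phi(\zeta)=3\alpha\xi(\xi+\alpha)+3\beta\eta(\eta+\beta)+\phi(z),\qquad z=(\alpha,\beta).\label{diff}
\end{align}
We also need the simplest sublevel estimate of van der Corput type.

\begin{lem}\label{Lsub}
Let $g$ be a real $C^2$ function on an interval, with $|g''|\geq r>0$. Then $|\{g\in I\}|\leq4(|I|/r)^{1/2}$ for every interval $I$.
\end{lem}
{\bf Proof.} The set where $|g'|\leq(r|I|)^{1/2}$ is an interval of length at most $2(|I|/r)^{1/2}$. At most two intervals remain. On each of them $g$ is monotone with $|g'|>(r|I|)^{1/2}$, so each contributes at most $(|I|/r)^{1/2}$.\eop

\section{Trilinear estimate}

The main step concerns three functions whose frequencies lie in small squares.

\begin{lem}\label{Lkey}
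There is an absolute constant $c\in(0,\frac1{10}]$ with the following property. Suppose that the points $\zeta_n=(\xi_n,\eta_n)$ satisfy $\zeta_1+\zeta_2+\zeta_3=0$, and let
$$R=\max_n|\zeta_n|,\qquad m=\max_n|\xi_n+\eta_n|,\qquad 0<r\leq\min(m,|\zeta_1|,|\zeta_2|,|\zeta_3|).$$
Put $Q_n=\{\zeta:|\zeta-\zeta_n|\leq cr\}$. If $f_n\geq0$ vanishes outside $\{\zeta\in Q_n,\ |\mu|\leq L_n\}$, then
\begin{align}
\Lambda(f_1,f_2,f_3)\lesssim R^{-1}r^{-\frac14}\prod_{n=1}^3L_n^{\frac12}\|f_n\|_{L^2}.\label{key}
\end{align}
\end{lem}
{\bf Proof.} Normalize $\|f_n\|_{L^2}=1$. The statement is symmetric in the three indices and in $\xi,\eta$, so we may assume $R=|\xi_1|\geq|\xi_2|\geq|\xi_3|$. Then $|\xi_2|+|\xi_3|=R$, and hence
$$|\xi_2|\geq\tfrac12R,\qquad \xi_1^2-\xi_3^2\geq\tfrac34R^2 .$$

\noindent{\bf Case 1.} $\max_n|\eta_n|\leq r/2$.

This interaction is nonresonant. Here $|\xi_n|\geq r$ for all $n$. If $\lambda_1'+\lambda_2'+\lambda_3'=0$ with $\zeta_n'\in Q_n$, then
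$$|\mu_1'+\mu_2'+\mu_3'|=3|\xi_1'\xi_2'\xi_3'+\eta_1'\eta_2'\eta_3'|\geq3\Big(\tfrac12\big(\tfrac9{10}\big)^3R^2r-\big(\tfrac35\big)^3r^3\Big)\gtrsim R^2r.$$
So $\Lambda=0$ unless $L_k\gtrsim R^2r$ for some $k$. For $z\in Q_k$, the second $\xi$-derivative of \eqref{diff} has modulus $6|\alpha|\geq r$. Use \eqref{two}, and apply Lemma \ref{Lsub} for each fixed $\eta$:
$$\Lambda^2\lesssim\min(L_i,L_j)\,r\Big(\frac{\max(L_i,L_j)}r\Big)^{\frac12}\leq r^{\frac12}L_iL_j\lesssim R^{-2}r^{-\frac12}L_1L_2L_3 .$$

\noindent{\bf Case 2.} $\max_n|\eta_n|>r/2$.

Until we fix $c$ in Step 3, all implicit constants are independent of $c$.
\smallskip

\noindent{\bf Step 1.} \emph{A lower bound for the curvature.} Set
$$\sigma=-\frac{\eta_1^2-\eta_3^2}{\xi_1^2-\xi_3^2},\qquad h_n=\sigma^2\xi_n+\eta_n,\qquad h=\max_n|h_n| .$$
Thus $|\sigma|\leq\frac43$, and $6h_n$ is the second derivative of $\phi$ at $\zeta_n$ in the direction $(\sigma,1)$. We claim that $h\gtrsim r$.

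We have $\eta_n^2-\sigma^4\xi_n^2=h_n(\eta_n-\sigma^2\xi_n)=O(hR)$. Inserting this in the definition of $\sigma$ gives
$$\sigma(1+\sigma)(1-\sigma+\sigma^2)=\sigma+\sigma^4=O(h/R).$$
Hence $\sigma=O(h/R)$ or $1+\sigma=O(h/R)$. In the first case $\eta_n=h_n-\sigma^2\xi_n=O(h)$ for all $n$, so $r\lesssim h$ by the assumption of Case 2. In the second case $\xi_n+\eta_n=h_n+(1-\sigma^2)\xi_n=O(h)$ for all $n$, so $r\leq m\lesssim h$.
\smallskip

\noindent{\bf Step 2.} \emph{Choice of the pivot.} Write $\xi_2^2=\rho\xi_1^2+(1-\rho)\xi_3^2$ with $\rho\in[0,1]$, and put $(w_1,w_2,w_3)=(\rho,-1,1-\rho)$. Then
\begin{align}
\sum_nw_n=\sum_nw_n\xi_n^2=0.\label{weights}
\end{align}
Two of the $|w_n|$ are at least $\frac12$. Since $h_1+h_2+h_3=0$, two of the $|h_n|$ are at least $\frac h2$. Therefore $\max_n|w_nh_n|\geq\frac h4$. The three numbers
$$d_i=w_ih_i-w_jh_j-w_kh_k$$
satisfy $d_i+d_j=-2w_kh_k$. We can thus fix an index $i$ for which
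\begin{align}
|d_i|\geq h/4\gtrsim r.\label{pivot}
\end{align}

\noindent{\bf Step 3.} \emph{The volume bound.} Cut $f_n$ into $O(L_n)$ pieces, on each of which $\mu$ stays in an interval of length $1$. The $L^2$ norms of the pieces add up to $O(L_n^{1/2})$. So it suffices to bound the volume in \eqref{three} by $O(R^{-2}r^{-1/2})$, for the pivot $i$ just chosen, with $\Omega_n=Q_n$ and $|I_n|=1$. Let
$$F=g_1-g_3,\qquad G=w_1g_1+w_2g_2+w_3g_3 .$$
Since $\sum w_n=0$ and $\sum|w_n|=2$, the conditions $\tau-g_n\in I_n$ confine $F$ and $G$ to fixed intervals $I$ and $I'$ of length $2$. After integration in $\tau$, it remains to prove
\begin{align}
\big|\{\zeta\in Q_i:\ F(\zeta)\in I,\ G(\zeta)\in I'\}\big|\lesssim R^{-2}r^{-\frac12}.\label{area}
\end{align}

Put $\epsilon_i=1$ and $\epsilon_j=\epsilon_k=-1$. For $\zeta\in Q_i$, the argument of $\phi$ in $g_n(\zeta)$ is within $2cr$ of $\epsilon_n\zeta_n$; for instance, $\zeta+z_k$ is that close to $\zeta_i+\zeta_k=-\zeta_j$. Consequently, on $Q_i$,
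\begin{align}
\nabla g_n=3(\xi_n^2,\eta_n^2)+O(crR),\qquad \nabla^2g_n=6\epsilon_n\,{\rm diag}(\xi_n,\eta_n)+O(cr).\label{jets}
\end{align}
For small $c$ this gives $F_\xi\sim R^2$. By \eqref{weights} it also gives $G_\xi=O(crR)$.

Each of $F,G$ is the sum of a polynomial in $\xi$ and a polynomial in $\eta$, both of degree at most two. Hence a level set $\{F=a\}\cap Q_i$ is a graph $\xi=\gamma_a(\eta)$ over at most two intervals. Implicit differentiation and \eqref{jets} yield
$$\gamma_a'=-\frac{F_\eta}{F_\xi}=\sigma+O(cr/R),\qquad \gamma_a''=-\frac{F_{\xi\xi}(\gamma_a')^2+F_{\eta\eta}}{F_\xi}=O(1/R).$$
It follows that
\begin{align*}
\frac{d^2}{d\eta^2}G(\gamma_a(\eta),\eta)&=G_{\xi\xi}(\gamma_a')^2+G_{\eta\eta}+G_\xi\gamma_a''\\
&=6\sum_n\epsilon_nw_n(\sigma^2\xi_n+\eta_n)+O(cr)=6d_i+O(cr).
\end{align*}
By \eqref{pivot}, we can fix $c$ so small that this has modulus $\gtrsim r$. Lemma \ref{Lsub} then gives
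$$|\{\eta:\ G(\gamma_a(\eta),\eta)\in I'\}|\lesssim r^{-\frac12}\qquad\text{for every }a.$$
Finally take $a=F$ and $\eta$ as coordinates on $Q_i$. Since $d\xi\,d\eta=F_\xi^{-1}da\,d\eta$ and $F_\xi\sim R^2$, integration over $a\in I$ proves \eqref{area}.\eop

We now pass from squares to dyadic annuli. The squares must shrink when $m$ is small, but then the symbol of $D$ is small too.

\begin{prop}\label{Pdyadic}
Let $f_n\geq0$ satisfy $\|f_n\|_{L^2}\leq1$ and vanish outside $\{\zeta\in A_{N_n},\ |\mu|\leq L_n\}$. Put $N=\max_nN_n$, $K=\min_nN_n$ and $\Lambda_D=\Lambda(f_1,f_2,|\xi+\eta|f_3)$. Then
\begin{align}
\Lambda_D&\lesssim K^2(L_1L_2)^{\frac12},\label{crude}\\
\Lambda_D&\lesssim\frac{N_3}N\,K^{-\frac14}(L_1L_2L_3)^{\frac12}.\label{sharp}
\end{align}
\end{prop}
{\bf Proof.} Fix $i$ with $N_i=K$. For either choice of $j\neq i$ we have the standard bounds (cf. \cite{MP15})
\begin{align}
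\Lambda(f_1,f_2,f_3)\lesssim KL_j^{\frac12},\qquad \Lambda(f_1,f_2,f_3)\lesssim K^2N^{-1}(L_iL_j)^{\frac12}.\label{easy}
\end{align}
The first follows from \eqref{two} and $|A_K|\lesssim K^2$, and it implies the second if $N\leq16K$. If $N>16K$, then $\Lambda=0$ unless $N_k\geq N/2$. In that case, for each $z\in A_{N_k}$, one of the two partial derivatives of \eqref{diff} has modulus $\gtrsim N^2$ throughout $\{|\zeta|<2K\}$. The area in \eqref{two} is then $O(KN^{-2}\max(L_i,L_j))$, and the second bound follows.

Now $\Lambda_D\lesssim N_3\Lambda(f_1,f_2,f_3)$. So \eqref{crude} follows from the first bound in \eqref{easy} if $i=3$, and from the second, with $\{i,j\}=\{1,2\}$, if $i\neq3$. The second bound also gives \eqref{sharp} when $K=1$.

It remains to prove \eqref{sharp} for $K\geq2$, when all three frequencies have size at least $K$. For $r\in\{2^{-l}K:\ l=0,1,2,\dots\}$, let $\Gamma_r$ be the set of triples $(\zeta_1,\zeta_2,\zeta_3)\in A_{N_1}\times A_{N_2}\times A_{N_3}$ with sum zero such that
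$$r\leq\min(m,K)<2r,\qquad\text{where } m=\max_n|\xi_n+\eta_n| .$$
These sets cover the domain of integration up to a null set. On $\Gamma_r$ we have
\begin{align}
|\xi_3+\eta_3|\lesssim N_3\,r/K,\qquad |\xi_i+\eta_i|\lesssim r.\label{strip}
\end{align}
Indeed, both bounds are trivial if $r=K$, and otherwise $m<2r$.

Tile the plane by squares of side $cr$, and consider the triples of tiles $(Q_1,Q_2,Q_3)$ whose product meets $\Gamma_r$. Lemma \ref{Lkey} applies to each of them, with $R\sim N$. By \eqref{strip} and $|\zeta_i|<2K$, there are $O(K/r)$ possibilities for $Q_i$. Once $Q_i$ is fixed, either of $Q_j,Q_k$ determines the other up to $O(1)$ choices. Two applications of Cauchy-Schwarz therefore give
$$\sum_{(Q_1,Q_2,Q_3)}\ \prod_{n=1}^3\|1_{Q_n}f_n\|_{L^2}\lesssim\sum_{Q_i}\|1_{Q_i}f_i\|_{L^2}\lesssim(K/r)^{\frac12}.$$
Combining this with \eqref{key} and \eqref{strip}, we obtain
$$\frac{\Lambda_D}{(L_1L_2L_3)^{1/2}}\lesssim\sum_r\frac{N_3\,r}K\Big(\frac Kr\Big)^{\frac12}\frac1{Nr^{1/4}}=\frac{N_3}{NK^{1/2}}\sum_rr^{\frac14}\lesssim\frac{N_3}N\,K^{-\frac14},$$
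which is \eqref{sharp}.\eop

\section{Bilinear estimate}

\begin{prop}\label{Pbilinear}
Let $s\geq0$, $q\in\{1,2\}$, $b>\frac12$ and $b'>\frac9{20}$. Then
\begin{align}
\|D(uv)\|_{X^{s,-b'}_q}\lesssim\|u\|_{X^{s,b}_q}\|v\|_{X^{0,b}}+\|u\|_{X^{0,b}}\|v\|_{X^{s,b}_q}.\label{bilinear}
\end{align}
\end{prop}
{\bf Proof.} The geometric mean of \eqref{crude} and \eqref{sharp}, with weights $\frac1{10}$ and $\frac9{10}$, is
$$\Lambda_D\lesssim(N_3/N)^{\frac9{10}}K^{-\frac1{40}}(L_1L_2)^{\frac12}L_3^{\frac9{20}}.$$
Use duality, replace the Fourier transforms by their moduli, and decompose them into the regions $L_n/2<\langle\mu\rangle\leq L_n$. The sums over $L_1,L_2,L_3$ converge, and we get
\begin{align}
\|P_{N_3}D(P_{N_1}u\,P_{N_2}v)\|_{X^{0,-b'}}\lesssim\Big(\frac{N_3}N\Big)^{\frac9{10}}K^{-\frac1{40}}\|P_{N_1}u\|_{X^{0,b}}\|P_{N_2}v\|_{X^{0,b}}.\label{block}
\end{align}

By symmetry it suffices to sum the terms with $N_2\leq N_1$. Such a term vanishes unless $N_3\leq2N_1$. For a nonzero term, either $N_2\leq N_3$ and so $K=N_2$, or $N_2>N_3$ and so $N_2\sim N_1$. Hence, for fixed $N_1$ and $N_3$, the sum of $K^{-1/40}$ over the relevant $N_2$ is $O(1)$. Thus
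\begin{multline*}
N_3^s\sum_{N_1}\sum_{N_2\leq N_1}\|P_{N_3}D(P_{N_1}u\,P_{N_2}v)\|_{X^{0,-b'}}\\
\lesssim\|v\|_{X^{0,b}}\sum_{N_1\geq N_3/2}\Big(\frac{N_3}{N_1}\Big)^{s+\frac9{10}}N_1^s\|P_{N_1}u\|_{X^{0,b}} .
\end{multline*}
Take the $\ell^q$ norm in $N_3$ and apply Young's inequality.\eop

\noindent\emph{Remark} 4. Although we do not need it, the same proof gives Kinoshita's estimate \cite{K21} in its full range. Let $-\frac14<s<0$, and use the weights $\theta$ and $1-\theta$ with $\theta=\theta(s)>0$ small. For $b'>\frac{1-\theta}2$, the factor in \eqref{block} may then be replaced by $(N_3/N)^{9/10}K^{s-\theta}$. When $N_2\leq N_1$ we have $K\geq N_2N_3/N$ and $N\sim N_1$. So this factor, multiplied by $N_3^s$, is
$$O\big((N_3/N_1)^{\frac9{10}+2s}K^{-\theta}N_1^sN_2^s\big).$$
Summing as above gives $\|D(uv)\|_{X^{s,-b'}}\lesssim\|u\|_{X^{s,b}}\|v\|_{X^{s,b}}$.

\section{Global well-posedness}

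We prove Theorem \ref{T1} ($q=2$) and Theorem \ref{T2} ($q=1$) together, by the usual iteration. Fix $s\geq0$, $\frac12<b<\frac{11}{20}$ and $\frac9{20}<b'<1-b$. Write
$$\kappa=1-b-b'>0,\qquad B=B^s_{2,q},\qquad X=X^{0,b},\qquad Y=X^{s,b}_q\subset X .$$
A function $u\in X_T$ is continuous in time with values in $L^2$, so $u^2$ is continuous with values in $L^1$. For such $u$, equation \eqref{ZK1} in the sense of distributions is equivalent to its Duhamel formulation. For $0<\delta\leq1$ put
$$\mathscr B_\delta(u,v)=\chi(t/\delta)\int_0^te^{(t-t')S}D(uv)(t')\,dt',\qquad \mathscr Tu=\chi(t)e^{tS}u_0-\mathscr B_\delta(u,u).$$
By Lemma \ref{Llinear} and Proposition \ref{Pbilinear}, there is a constant $C_0$ such that
\begin{align}
\begin{split}
\|\chi(t)e^{tS}u_0\|_Y&\leq C_0\|u_0\|_B,\\
\|\mathscr B_\delta(u,v)\|_Y&\leq C_0\delta^\kappa\big(\|u\|_Y\|v\|_X+\|u\|_X\|v\|_Y\big).
\end{split}\label{tame}
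\end{align}
We take $C_0$ so large that \eqref{tame} also holds with $(B,Y)$ replaced by $(L^2,X)$ and by $(H^3,X^{3,b})$.
\medskip

\noindent{\bf Local existence.} Let $u_0\in B$ with $\|u_0\|_{L^2}\leq A$, and fix $\delta$ with $16C_0^2\delta^\kappa A\leq1$. The set of real-valued $u$ satisfying
$$\|u\|_X\leq2C_0A,\qquad \|u\|_Y\leq2C_0\|u_0\|_B$$
is closed in $X$, by Fatou's lemma. By \eqref{tame}, $\mathscr T$ maps this set to itself and satisfies $\|\mathscr Tu-\mathscr Tv\|_X\leq\frac12\|u-v\|_X$ on it. The fixed point lies in $Y\subset C(\Real;B)$ and solves \eqref{ZK1} on $[0,\delta]$. Note that $\delta$ depends on the data only through $A$.

Let $v$ be the fixed point for a second datum $v_0\in B$ with $\|v_0\|_{L^2}\leq A$. Then
$$u-v=\chi(t)e^{tS}(u_0-v_0)-\mathscr B_\delta(u-v,u+v).$$
Applying \eqref{tame} first in $X$ and then in $Y$, we find
\begin{align}
\begin{split}
\|u-v\|_X&\leq2C_0\|u_0-v_0\|_{L^2},\\
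\|u-v\|_Y&\lesssim(1+\|u_0\|_B+\|v_0\|_B)\|u_0-v_0\|_B .
\end{split}\label{lip}
\end{align}

\noindent{\bf Uniqueness.} Let $u,v\in X_T$ be solutions with the same datum, and let $0<\delta'\leq\min(1,T)$. Apply \eqref{tame} in $X$ to extensions of $(u-v)|_{[0,\delta']}$ and of $u+v$, and take infima. This gives
$$\|u-v\|_{X_{\delta'}}\leq2C_0(\delta')^\kappa\|u+v\|_{X_T}\|u-v\|_{X_{\delta'}} .$$
So $u=v$ on $[0,\delta']$ as soon as $2C_0(\delta')^\kappa\|u+v\|_{X_T}<1$. The norm of $X$ is invariant under time translation, so finitely many such steps cover $[0,T]$.
\medskip

\noindent{\bf Conservation of mass.} If $u_0\in H^3$ and $\|u_0\|_{L^2}\leq A$, the construction above, with the same $\delta$, gives $u\in C([0,\delta];H^3)\cap C^1([0,\delta];L^2)$. Multiplying \eqref{ZK1} by $u$ and integrating by parts shows that $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ on $[0,\delta]$. Approximating $u_0$ by its frequency truncations and using the first line of \eqref{lip}, we obtain the same identity for every $u_0\in B$.
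\medskip

\noindent{\bf Iteration.} Since the mass is conserved, the construction can be restarted at the times $\delta/2,\delta,3\delta/2,\dots$, always with the same $\delta$. By uniqueness the local solutions agree where their intervals overlap. Given $T>0$, a smooth partition of unity in time glues finitely many of them into an element of $Y\subset C(\Real;B)$ that solves \eqref{ZK1} on $[0,T]$.

Each step multiplies the $B$ norm by at most a fixed constant, and the number of steps depends only on $T$ and $A$. Repeated use of \eqref{lip} therefore shows that the solution on $[0,T]$ is a Lipschitz function of $u_0$ on bounded subsets of $B$. This proves Theorems \ref{T1} and \ref{T2}.\eop

\end{document}
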